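\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}

\title[Long time Strichartz estimates on generic tori]{Long time Strichartz estimates on generic tori: even exponents in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^p$ norm, over long time intervals, of solutions to the linear Schr\"odinger equation on a generic flat torus. Its optimal size was conjectured by Deng, Germain, Guth and Rydin Myerson, who obtained partial results in dimension two. We prove their conjecture, on all time scales, for every even exponent $p\geq 8$, provided the dimension is large in terms of $p$. For $p=4$ and $p=6$ we prove it up to a power of the frequency whose exponent tends to zero as the dimension grows. The main step is a sharp bound on the number of tuples of frequencies whose energy lies in a very short interval, uniformly in the position of the interval.
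\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From unit time to long time Strichartz estimates}

After a linear change of variables, the Schr\"odinger equation on a flat torus takes the form
\begin{equation}\tag{LS}
\left\{\begin{array}{l} i\partial_t u+\Delta_H u=0,\\ u(t=0)=f,\end{array}\right.
\qquad x\in \T^d=\R^d/\Z^d,\qquad \Delta_H=\frac{1}{2\pi}\sum_{i,j=1}^d h_{ij}\partial_i\partial_j,
\end{equation}
with $H=(h_{ij})$ symmetric and positive definite. Rectangular tori correspond to diagonal $H$. Writing $Q(n)=Hn\cdot n$ and $e(z)=e^{2\pi i z}$, the solution with data $f=\sum a_ne(n\cdot x)$ is
$$
u(t,x)=\sum_{n\in\Z^d}a_n\,e(n\cdot x-tQ(n)).
$$
For $N,T\geq 1$ and $p\geq 2$, we are interested in
$$
K_H(p,N,T)=\sup\Big\{\int_0^T\!\!\int_{\T^d}|u|^p\,dx\,dt\ :\ \|f\|_{L^2}=1,\ a_n=0\mbox{ for }|n|>N\Big\}.
$$

For $T=1$ and $p>\frac{2(d+2)}{d}$, this quantity is essentially $N^{\frac{dp}{2}-d-2}$ on every torus, which is the contribution of a single focusing. On the square torus the flow is periodic and this contribution is repeated at each period. On a generic torus, refocusing should be very rare. Deng, Germain, Guth and Rydin Myerson \cite{DGGM} conjectured that, for almost every $H$ and every $\ep>0$,
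\begin{equation}\label{conj}
K_H(p,N,T)\lesssim_{H,\ep}N^\ep\Big(N^{\frac{dp}{2}-d-2}+TN^{\gamma(p)}\Big),\qquad
\gamma(p)=\max_{s\in\{0,\dots,d\}}s\Big(\frac p2-2-s\Big).
\end{equation}
The term indexed by $s$ comes from data depending on $s$ variables only. If $p\geq4$ is even and $d\geq p$, then $\gamma(p)=\lfloor (p-4)^2/16\rfloor$.

\subsection{Background}

\subsubsection{Estimates on unit time intervals}
Periodic Strichartz estimates go back to Bourgain \cite{Bourgain}, who related even exponents to lattice point counting. The case $T=1$ was solved up to a factor $N^\ep$ by Bourgain and Demeter \cite{BD}. Killip and Vi\c{s}an \cite{KV} removed this factor on rectangular tori for $p>\frac{2(d+2)}{d}$.

\subsubsection{Generic rectangular tori}
Long time intervals were first considered by Deng, Germain and Guth \cite{DGG}. For almost every diagonal $H$ and $p\geq6$, they showed that the unit time bound persists up to $T=N^{2d-2}$, and that this is optimal. For $p=4$ and $d\geq4$ they reached $T=N^{(d-2)^2/(2d-2)}$, the expected time being $N^{d-2}$. These estimates have been applied to the growth of Sobolev norms \cite{DG} and to wave turbulence \cite{BGHS}.

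\subsubsection{Generic flat tori}
The article \cite{DGGM} contains a lower bound supporting \eqref{conj}, and proves part of the conjecture when $d=2$ by means of Weyl bounds and Diophantine counting. Long time estimates for non-diagonal forms in dimension four, with a nonlinear application, appeared recently in \cite{Four}. We are not aware of an earlier proof of \eqref{conj}, for all $T$, at a fixed exponent $p>2$ in large dimension.

\subsubsection{Values of generic quadratic forms}
Averaging over the coefficients of a form is the basis of the works of Sarnak \cite{Sarnak} and VanderKam \cite{VdK} on eigenvalue correlations of flat tori. Those results concern typical energy intervals, whereas \eqref{conj} requires a bound for all of them. Closest to our argument is the work of Germain and Rydin Myerson \cite{GM}. They bound the number of lattice points in every thin shell of a generic ellipsoid by estimating the probability that several points lie in the same shell.

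\subsection{Sharp bounds for $p\geq 8$ even, $H$ generic}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $p\geq 8$ be an even integer. There exists $d_0(p)$ such that, if $d\geq d_0(p)$, then for almost every positive definite symmetric $H\in\R^{d\times d}$, all $\ep>0$ and all $N,T\geq1$,
\begin{equation}\label{main}
K_H(p,N,T)\lesssim_{H,\ep}N^{\frac{dp}{2}-d-2}+TN^{\gamma(p)+\ep}.
\end{equation}
In particular, the conjecture \eqref{conj} holds for these $p$ and $d$.
\end{theorem}

The first term in \eqref{main} carries no loss. For instance, the scale invariant $L^8$ estimate of Euclidean space holds up to $T=N^{3d-3-\ep}$, well beyond the time $N^{2d-2}$ available on generic rectangular tori.

The theorem is proved in Section~\ref{sec:upper}, using a counting result established in Section~\ref{sec:NT}. For $p=2k$, one has to count the $k$-tuples of frequencies with a given sum whose energy lies in an interval of length $1/T$. At the critical time there are about $N^{d(k-1)-\gamma(p)}$ such intervals, each containing $N^{\gamma(p)}$ tuples on average. A variance bound is far too weak to control all of them, and uncentred high moments lose a power of $N$.

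We therefore estimate centred moments, of order proportional to $d$. To do so, we choose $H$ in two stages. The first stage selects a short list of tuples which may fall in the interval. We show that, once a few of them are deleted, their energies become almost independent under the second stage. This uses two familiar ideas from probabilistic combinatorics: deletion of a maximal family of bad configurations \cite{JR}, and tail bounds under limited independence \cite{BR}. Tuples whose energy may be highly degenerate for every $H$ are treated separately, through the decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZ}.

\begin{remark}
The constants in Section~\ref{sec:NT} are explicit, and give a value of $d_0(p)$ which is polynomial in $p$. We have not optimised it.
\end{remark}

\subsection{The exponents $p=4$ and $p=6$}

Here $\gamma(p)=0$, so that an average interval contains only $O(1)$ tuples at the critical time. We miss the conjecture by a small power.

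\begin{theorem}\label{th:46}
Let $p\in\{4,6\}$ and $\eta>0$. If $d$ is large enough in terms of $\eta$, then for almost every $H$ and all $N,T\geq1$,
$$
K_H(p,N,T)\lesssim_H N^{\frac{dp}{2}-d-2}+TN^{\eta}.
$$
\end{theorem}

This is also proved in Section~\ref{sec:upper}.

\subsection{Optimality for any dispersion relation}

No torus does better than \eqref{main}, apart from the factor $N^\ep$. This is essentially the lower bound of \cite{DGGM}. For even exponents it has a short proof, which we include in Section~\ref{sec:lower}.

\begin{proposition}\label{pr:lower}
For every $d$, every positive definite $H$, every even $p\geq4$ and all $N,T\geq1$,
$$
K_H(p,N,T)\gtrsim_H N^{\frac{dp}{2}-d-2}+TN^{\gamma(p)}.
$$
\end{proposition}

\subsection{Other exponents and dimensions}

We do not prove \eqref{conj} in full. We need $p$ to be even in order to expand the norm, and $\gamma(p)>0$ in order to have concentration. We also need $d$ to be large, so that the $d(d+1)/2$ coefficients of $H$ outnumber the order of the moments.

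\medskip
\noindent\underline{Open question} Does \eqref{conj} hold for $p=4$ and $p=6$, for exponents which are not even integers, and for $d<d_0(p)$?

\subsection{Notations}

For a matrix $B$, we denote by $\col B$ the real span of its columns and by $\|B\|$ its operator norm. Symmetric matrices carry the scalar product $\langle H,M\rangle=\operatorname{tr}(HM)$ and the associated Lebesgue measure. Implicit constants may depend on $d$ and $p$. On the other hand, \emph{a constant $C$ appearing in an exponent never depends on $d$}. We fix a Schwartz function $F\geq 0$ on $\R$ such that $F\geq1$ on $[-1,1]$ and $\widehat F$ is supported in $[-1,1]$.

\section{Tuples of frequencies}\label{sec:tuples}

We collect here the definitions and elementary facts used in the rest of the paper. We fix $p=2k\geq4$ and a parameter $\beta>0$, and set
$$
m=k-1,\qquad \sigma=\frac{\min(\beta,1)}{100},\qquad \rho=\frac{\sigma}{3m^2},\qquad \delta_*=N^{2-dm+\beta}.
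$$

\subsection{Energy matrices}

Let $\X$ be the set of integer $d\times m$ matrices whose columns have length at most $N$, so that $\#\X\sim N^{dm}$. Let $A=k\operatorname{Id}-\mathbf 1\mathbf 1^T\in\Z^{m\times m}$, where $\mathbf 1=(1,\dots,1)^T$, and note that $A\geq\operatorname{Id}$. We define
$$
M(X)=XAX^T.
$$
This is a positive semidefinite integer matrix, and $\col M(X)=\col X$. We call $\langle H,M(X)\rangle$ the \emph{energy} of $X$.

Given $n_0,\dots,n_m\in\Z^d$, let $\Sigma=\sum_l n_l$ and let $X$ have columns $n_1-n_0,\dots,n_m-n_0$. The pair $(\Sigma,X)$ determines the frequencies, and
\begin{equation}\label{identity}
k\sum_{l=0}^m n_ln_l^T=\Sigma\Sigma^T+M(X),\qquad\mbox{so that}\qquad k\sum_{l=0}^mQ(n_l)=Q(\Sigma)+\langle H,M(X)\rangle .
\end{equation}

\begin{definition}
A vector $v\in\Z^d$ is \emph{short} if $0<|v|\leq N^{1-\rho}$. A matrix $X\in\X$ is \emph{rich} if $\col X$ contains a short vector, and \emph{poor} otherwise. This depends only on $M(X)$.
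\end{definition}

For a tuple $(X_1,\dots,X_n)\in\X^n$ we write $M_i=M(X_i)$ and $Y=[X_1|\cdots|X_n]\in\Z^{d\times nm}$. The \emph{span} of the tuple is $\col Y$.

\begin{definition}
The tuple $(X_1,\dots,X_n)$ is called
\begin{itemize}
\item \emph{independent} if $M_1,\dots,M_n$ are linearly independent;
\item \emph{strongly independent} if $\|\sum t_iM_i\|\geq N^{2-5\sigma}\max|t_i|$ for all $t\in\R^n$;
\item \emph{transverse} if $|Yz|\geq N^{1-\sigma}|z|$ for all $z\in\R^{nm}$.
\end{itemize}
\end{definition}

\subsection{Linear algebra}

We will repeatedly use the formula
\begin{equation}\label{block}
\sum_{i=1}^n t_iM_i=YDY^T,\qquad D=\operatorname{diag}(t_1A,\dots,t_nA).
\end{equation}

\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(i)] If no $t_i$ vanishes, then $\rank\sum t_iM_i\geq 2\rank Y-nm$.
\item[(ii)] For a transverse tuple, $\|\sum t_iM_i\|\geq N^{2-2\sigma}\max|t_i|$.
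\item[(iii)] If $B_1,\dots,B_r$ are symmetric and their column spaces are in direct sum, then $\rank\sum B_i=\sum\rank B_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Sylvester's rank inequality applied to \eqref{block}. For (ii), $Y$ has a left inverse of norm at most $N^{\sigma-1}$, whence $\max|t_i|\leq\|D\|\leq N^{2\sigma-2}\|YDY^T\|$. For (iii), write $B_i=U_iD_iU_i^T$ with $U_i$ injective and $D_i$ invertible, and note that $[U_1|\cdots|U_r]$ is injective.
\end{proof}

\subsection{Counting degenerate tuples}

Let $V\subset\R^d$ be a subspace of dimension $w$. Comparing volumes gives, for $R\geq0$,
\begin{equation}\label{near}
\#\{v\in\Z^d:\ |v|\leq N,\ \operatorname{dist}(v,V)\leq R\}\lesssim N^w(1+R)^{d-w}.
\end{equation}
If $V$ contains no short vector, its integer points are $N^{1-\rho}$-separated, so $O(N^{\rho w})$ of them have length at most $N$. Since $2m^2\rho\leq\sigma$, we get
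\begin{equation}\label{few}
\#\{X\in\X:\ \col X\subset V\}\lesssim N^\sigma\qquad\mbox{if $w\leq 2m$ and $V$ has no short vector.}
\end{equation}
The \emph{density} of a subset of $\X^n$ is its cardinality divided by $N^{dmn}$.

\begin{lemma}\label{lem:density}
Assume $nm\leq d$.
\begin{itemize}
\item[(i)] The $n$-tuples which are not transverse have density $\lesssim N^{-\sigma(d-nm)}$.
\item[(ii)] The $n$-tuples whose span meets a given subspace $V$ nontrivially have density $\lesssim N^{\dim V+nm-d}$.
\item[(iii)] The rich matrices have density $\lesssim N^{m+1-\rho d}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|Yz|<N^{1-\sigma}|z|$, the column of $Y$ corresponding to the largest entry of $z$ lies within $O(N^{1-\sigma})$ of the span of the other columns. In case (ii), some column lies in the sum of $V$ and the span of the other columns. Both bounds then follow from \eqref{near}. For (iii), apply (ii) to each of the $O(N^{(1-\rho)d})$ lines spanned by a short vector.
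\end{proof}

\subsection{Averaging over the dispersion relation}

Fix a closed ball $\B$ contained in the cone of positive definite matrices. Implicit constants may depend on $\B$.

\begin{lemma}\label{lem:proba}
Let $H$ be uniformly distributed in $\B$ and let $I$ be an interval. The probability that $X_1,\dots,X_n$ all have their energy in $I$ is $\lesssim|I|^n$ if the tuple is independent. It is $\lesssim(N^{5\sigma-2}|I|)^n$ if the tuple is strongly independent.
\end{lemma}

\begin{proof}
Projecting $H$ onto the span of the $M_i$ shows that the probability is $\lesssim|I|^n(\det\Gamma)^{-1/2}$, where $\Gamma=(\langle M_i,M_{i'}\rangle)$ is the Gram matrix. In the first case, $\det\Gamma$ is a positive integer. In the second, all eigenvalues of $\Gamma$ are at least $N^{4-10\sigma}/n$.
\end{proof}

\section{Upper bounds for generic dispersion relations}\label{sec:upper}

In this section we deduce Theorems \ref{th:main} and \ref{th:46} from two estimates, one for near resonances and one for exact resonances.

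\subsection{Near resonances}

The following theorem is proved in Section~\ref{sec:NT}.

\begin{theorem}\label{th:NT}
Let $d$ be large enough in terms of $m$ and $\beta$. For almost every $H$, the following holds for all large enough $N\in2^{\mathbb N}$ and all intervals $I$. If $|I|\leq N\delta_*$, then
\begin{equation}\label{NT1}
\#\{M(X):\ X\in\X\mbox{ rich},\ \langle H,M(X)\rangle\in I\}\lesssim 1.
\end{equation}
If $|I|\geq\delta_*$, then
\begin{equation}\label{NT2}
\#\{X\in\X\mbox{ poor}:\ \langle H,M(X)\rangle\in I\}\lesssim_H N^{dm-2}|I|.
\end{equation}
\end{theorem}

Note that \eqref{NT1} counts the matrices $M(X)$ without multiplicity.

\subsection{Exact resonances}

Let $(a_n)$ be supported in $|n|\leq N/2$, with $\sum|a_n|^2=1$. We set
\begin{equation}\label{defb}
b_{\Sigma,M}=\sum a_{n_0}\cdots a_{n_m},
\end{equation}
where the sum is over the tuples with $\sum_l n_l=\Sigma$ and $M(X)=M$.

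\begin{proposition}\label{pr:PV}
For every $\ep>0$, we have $\sum_{\Sigma,M}|b_{\Sigma,M}|^2\lesssim_\ep N^{\gamma(p)+\ep}$.
\end{proposition}

\begin{proof}
We use the case $q=2$ of \cite[Theorem 1.1]{GOZZ}. It states that the $\ell^2L^p$ decoupling exponent of the graph of an $r$-tuple $\mathbf Q$ of quadratic forms in $d$ variables is
$$
\Gamma_{2,p}=\max_{0\leq d'\leq d}\ \max_{0\leq r'\leq r}\Big[(d'-\mathfrak d_{d',r'})\Big(\frac12-\frac1p\Big)-\frac{2(r-r')}{p}\Big].
$$
Here $\mathfrak d_{d',r'}$ is the least number of variables on which $r'$ independent linear combinations of the forms can depend, after restriction to a subspace of dimension $d'$ and a linear change of variables. For forms with integer coefficients, the standard passage from decoupling to exponential sums \cite[Section 2]{BD} gives
\begin{equation}\label{discrete}
\int_{\T^{d}\times\T^r}\Big|\sum_n a_ne(n\cdot x+\mathbf Q(n)\cdot y)\Big|^pdx\,dy\lesssim_\ep N^{p\Gamma_{2,p}+\ep}.
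\end{equation}

Let $\mathbf Q$ consist of all $r=d(d+1)/2$ quadratic monomials. By \eqref{identity} and Plancherel's theorem, the left side of \eqref{discrete} equals $\sum|b_{\Sigma,M}|^2$. Put $l=\mathfrak d_{d',r'}$ and $s=d'-l\in\{0,\dots,d\}$. The forms whose restriction to a given subspace of dimension $d'$ depends only on $l$ given variables make up a space of codimension
$$
\frac{d'(d'+1)}2-\frac{l(l+1)}2\geq\frac{s(s+1)}2 .
$$
Hence $2(r-r')\geq s(s+1)$, and $p\Gamma_{2,p}\leq\max_s\,[s(k-1)-s(s+1)]=\gamma(p)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:46}}

We take $\beta=\gamma(p)\geq1$ for Theorem \ref{th:main}, and $\beta=\eta$ for Theorem \ref{th:46}. For $d\geq p$, this choice does not depend on $d$, and $\beta\geq\gamma(p)$ in both cases. Let $H$ be as in Theorem~\ref{th:NT}. Increasing $N$ by a factor $O_H(1)$, we may assume that this theorem applies, and that $a_n=0$ for $|n|>N/2$.

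\medskip
\noindent\textbf{Step 1} \emph{Times close to the critical time.} Let $T_*=1/\delta_*$ and assume $T_*/N\leq T\leq T_*$. By \eqref{identity},
\begin{equation}\label{uk}
u(t,x)^k=\sum_\Sigma e\Big(\Sigma\cdot x-\frac tkQ(\Sigma)\Big)\sum_Mb_{\Sigma,M}\,e\Big(-\frac tk\langle H,M\rangle\Big).
\end{equation}
We integrate $|u^k|^2$ against $F(t/T)$. Only pairs of terms with the same $\Sigma$, and with energies at distance at most $k/T$, contribute. Partitioning $\R$ into intervals $I$ of length $1/T$, we obtain
$$
\int_0^T\!\!\int_{\T^d}|u|^p\lesssim T\sum_{\Sigma}\sum_I\Big(\sum_{\langle H,M\rangle\in I}|b_{\Sigma,M}|\Big)^2 .
$$
Both \eqref{NT1} and \eqref{NT2} apply to these intervals. For the rich part of the inner sum, we use the Cauchy--Schwarz inequality in $M$ and \eqref{NT1}. For the poor part, we insert \eqref{defb} and use the Cauchy--Schwarz inequality in $X$ and \eqref{NT2}. With Proposition~\ref{pr:PV}, this gives
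\begin{equation}\label{step1}
\int_0^T\!\!\int_{\T^d}|u|^p\lesssim T\sum_{\Sigma,M}|b_{\Sigma,M}|^2+N^{dm-2}\sum_{n_0,\dots,n_m}|a_{n_0}\cdots a_{n_m}|^2\lesssim TN^{\gamma(p)+\ep}+N^{dm-2}.
\end{equation}

\noindent\textbf{Step 2} \emph{Other times.} If $T\leq T_*/N$, we apply \eqref{step1} at time $T_*/N$ with $\ep=1$, and get the bound $O(N^{dm-2})$. If $T\geq T_*$, we cover $[0,T]$ by $O(T/T_*)$ intervals of length $T_*$. The flow preserves the moduli $|a_n|$, so \eqref{step1} applies on each of them, and we get $O(TN^{\gamma(p)+\ep}+TN^\beta)$. Since $dm-2=\frac{dp}2-d-2$, both theorems follow. \qed

\section{Lower bounds for any dispersion relation}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
For $0\leq s\leq d$, let $a_n=1$ if $n\in\Z^s\times\{0\}$ and $|n|\leq N$, and $a_n=0$ otherwise. Then $\|f\|_{L^2}^p\sim N^{ks}$.

When $s=d$, we have $|u|\gtrsim N^d$ for $|x|\leq cN^{-1}$ and $0\leq t\leq cN^{-2}$, with $c=c(H)>0$. This gives $K_H\gtrsim N^{dk-d-2}$.

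For general $s$, the coefficients $b_{\Sigma,M}$ are nonnegative, their sum is $\sim N^{ks}$, and $O(N^{s+s(s+1)})$ of them are nonzero. The function $(1-|t|/T)_+$ has a nonnegative Fourier transform, and $|u(-t,-x)|=|u(t,x)|$. Hence, by \eqref{uk} and the Cauchy--Schwarz inequality,
$$
2\int_0^T\!\!\int_{\T^d}|u|^p\geq\int_\R\int_{\T^d}\Big(1-\frac{|t|}T\Big)_+|u|^p\geq T\sum_{\Sigma,M}b_{\Sigma,M}^2\gtrsim TN^{2ks-s(s+2)}.
$$
We conclude by dividing by $N^{ks}$ and maximising over $s$.
\end{proof}

\section{Number theory results for generic dispersion relations}\label{sec:NT}

It remains to prove Theorem \ref{th:NT}. Let $\frac12\B$ be the ball with the same centre as $\B$ and half its radius. We will show that, for each large $N$, the bounds \eqref{NT1} and \eqref{NT2} hold for all $H\in\frac12\B$ outside a set of measure $O(N^{-1}\log N)$. Since countably many such balls cover the positive definite cone, the theorem then follows from the Borel--Cantelli lemma.

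We set
\begin{equation}\label{constants}
n_0=\Big\lceil\frac{20(\beta+1)}{\sigma^2}\Big\rceil,\qquad b_0=\Big\lceil\frac{5m}\sigma\Big\rceil,\qquad w_0=mn_0b_0,\qquad\delta_1=N^{-dm+mw_0+\beta+4}.
\end{equation}
The integers $n_0,b_0,w_0$ do not depend on $d$, and $w_0^2>1+(m+1)/\rho$. Below, $C$ depends only on $m$ and $\beta$, the dimension $d$ is large in terms of $m$ and $\beta$, and $N$ is large in terms of all other parameters.

\subsection{Linear relations in a short interval, proof of the bound \eqref{NT1}}

\begin{lemma}\label{lem:regular}
For all $H\in\B$ outside a set of measure $O(N^{-1})$, the following holds. Let $(X_1,\dots,X_n)$ be an independent tuple with $n\leq w_0^2$, whose energies lie in an interval of length $\delta_1$, and let $W$ be its span. Then:
\begin{itemize}
\item[(i)] $\dim W\geq(n-1)m$, and in case of equality $W$ contains no short vector;
\item[(ii)] if all the $X_i$ are rich, then $n\leq(m+1)/\rho$.
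\end{itemize}
\end{lemma}

We call such a matrix $H$ \emph{regular}.

\begin{proof}
All energies are $O(N^2)$, so it is enough to consider $O(N^2/\delta_1)$ fixed intervals of length $2\delta_1$. By Lemma~\ref{lem:proba}, a given independent tuple has all its energies in one of them with probability
$$
\lesssim N^2\delta_1^{n-1}\leq N^{-dm(n-1)+C}.
$$

The number of tuples with $\dim W=w$ is $\lesssim N^{dw+C}$: choose $w$ columns spanning $W$, and use \eqref{near} for the others. If $W$ contains a short vector, it is spanned by that vector and $w-1$ columns, and the count improves to $N^{dw-\rho d+C}$. Thus (i) fails with probability $\lesssim N^{-\rho d+C}$.

By Lemma \ref{lem:density}(iii), there are $\lesssim N^{(m-\rho)dn+C}$ tuples of rich matrices. For $n>(m+1)/\rho$, their total contribution to the probability is $\lesssim N^{dm-\rho dn+C}\leq N^{-d+C}$. Both bounds are $O(N^{-1})$ for $d$ large.
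\end{proof}

\begin{lemma}\label{lem:relations}
Let $H$ be regular and let $(X_1,\dots,X_n)$ be as in Lemma~\ref{lem:regular}. Consider the $X\in\X$ such that $M(X)$ is a linear combination of $M_1,\dots,M_n$, but not a multiple of a single one of them. These $X$ are all poor, and there are $O(N^\sigma)$ of them.
\end{lemma}

\begin{proof}
Write $M(X)=\sum_{i\in S}t_iM_i$, with all $t_i\neq0$ and $s=\#S\geq2$. Let $W$ be the span of $(X_i)_{i\in S}$, and $w$ its dimension. By Lemma~\ref{lem:regular}(i) and Lemma~\ref{lem:algebra}(i),
$$
w\geq(s-1)m\qquad\mbox{and}\qquad m\geq\rank M(X)\geq 2w-sm .
$$
Hence $s\leq3$, and $w=2m$ if $s=3$.

If $s=2$, we have a linear relation with nonzero coefficients between three nonzero positive semidefinite matrices. One of them is therefore a positive combination of the other two, and its column space contains theirs. This forces $w=m$.

In both cases $w=(s-1)m\leq2m$, so $W$ contains no short vector. As $\col X\subset W$, the matrix $X$ is poor. Finally, \eqref{few} leaves $O(N^\sigma)$ choices of $X$ for each $S$.
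\end{proof}

\begin{proof}[Proof of \eqref{NT1}]
Let $H$ be regular, and note that $|I|\leq N\delta_*\leq\delta_1$. Take a maximal independent tuple of rich matrices with energy in $I$. By Lemma~\ref{lem:regular}(ii), applied to its subtuples, it has at most $(m+1)/\rho$ elements.

Let $X$ be rich, with energy in $I$. By maximality and Lemma~\ref{lem:relations}, $M(X)$ is a multiple of some $M_i$. Then $M(X)-M_i$ is a semidefinite integer matrix. If it were nonzero, $|\langle H,M(X)-M_i\rangle|$ would be at least the smallest eigenvalue of $H$, which exceeds $|I|$. Therefore $M(X)=M_i$.
\end{proof}

\subsection{Dyadic decomposition, proof of the bound \eqref{NT2}}

Let $\phi$ be a real and even Schwartz function, with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Let $\psi(x)=\phi(x)-\frac12\phi(x/2)$, so that $\widehat\psi$ is supported in $\frac12\leq|t|\leq2$. We define
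$$
S_\delta(H,E)=\sum_{X\in\X\ \mathrm{poor}}\psi\Big(\frac{\langle H,M(X)\rangle-E}{\delta}\Big).
$$

\begin{proposition}\label{pr:key}
Let $\delta=L\delta_*\leq N$, with $L$ a positive integer. For all $H\in\frac12\B$ outside a set of measure $O(N^{-1})$,
$$
\sup_{E\in\R}|S_\delta(H,E)|\lesssim LN^{2\beta/3}=\delta N^{dm-2-\beta/3}.
$$
\end{proposition}

We first explain how this proposition completes the proof of Theorem \ref{th:NT}.

\begin{proof}[Proof of \eqref{NT2}]
By subdividing $I$, we may assume $|I|=\delta_*$. Let $\nu$ be the sum, over poor $X$, of the Dirac masses at $\langle H,M(X)\rangle$. For a function $g$, write $g_\delta=\delta^{-1}g(\cdot/\delta)$. Choose $l_0$ such that $\delta_0=2^{l_0}\delta_*\in[N,2N)$. Then
$$
\phi_{\delta_*}=\phi_{\delta_0}+\sum_{0\leq l<l_0}\psi_{2^l\delta_*}.
$$

The energy is a positive definite quadratic form on $\R^{dm}$, and it varies by $O(N)$ on the unit cube around any $X\in\X$. Comparing volumes, $\nu$ gives mass $O(N^{dm-1})$ to every interval of length $N$. Thus $\|\nu*\phi_{\delta_0}\|_\infty\lesssim N^{dm-2}$.

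Outside a set of $H$ of measure $O(N^{-1}\log N)$, Proposition~\ref{pr:key} bounds each of the $O(\log N)$ other terms by $O(N^{dm-2-\beta/3})$. Hence $\|\nu*\phi_{\delta_*}\|_\infty\lesssim N^{dm-2}$. Since $F=F*\phi$, we conclude that
$$
\nu(I)\leq\delta_*\|\nu*F_{\delta_*}\|_\infty\lesssim\delta_*\|\nu*\phi_{\delta_*}\|_\infty\lesssim N^{dm-2}\delta_* .\qedhere
$$
\end{proof}

\subsection{Concentration at a fixed scale, proof of Proposition \ref{pr:key}}

\mbox{}

\medskip
\noindent\textbf{Step 0} \emph{Randomisation.} We introduce three independent random objects:
\begin{itemize}
\item a matrix $H_0$, uniformly distributed in $\B$;
\item a symmetric matrix $G$, with a fixed smooth density supported in the unit ball;
\item a colouring of $\X$, in which each matrix receives one of $L$ colours, uniformly and independently.
\end{itemize}
We set
$$
H=H_0+\delta N^{6\sigma-2}G .
$$
Since $\delta N^{6\sigma-2}\leq N^{-1/2}$, the density of $H$ equals $1/|\B|$ on $\frac12\B$. It therefore suffices to prove the desired bound with probability $1-O(N^{-1})$. By Lemma~\ref{lem:regular}, we may discard once and for all the event that $H_0$ is not regular.

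We have $S_\delta=O(1)$ for $|E|\geq N^3$, and $|\partial_ES_\delta|\lesssim N^{dm}/\delta$ everywhere. So $E$ can be restricted to a grid of step $\delta N^{-dm}$ in $[-N^3,N^3]$. This grid has $O(N^{2dm+1})$ points, and there are at most $N^{dm}$ colours. Call an event \emph{negligible} if it has probability $O(N^{-4dm})$. By a union bound, it is enough to fix $E$ and a colour, and to show that this colour contributes $O(N^{2\beta/3})$ to $S_\delta(H,E)$ outside a negligible event.

Let $J=[E-\delta N^{7\sigma},E+\delta N^{7\sigma}]$, and let
$$
\F=\{X\in\X\setminus\{0\}:\ X\mbox{ is poor, has the chosen colour, and }\langle H_0,M(X)\rangle\in J\}.
$$
This set does not depend on $G$. Since $|\langle H-H_0,M(X)\rangle|\lesssim\delta N^{6\sigma}$ and $\psi$ decays rapidly, the poor matrices of the chosen colour which are not in $\F$ contribute $O(1)$ in total.

The members of an independent tuple are distinct, and $|J|/L=2N^{2-dm+\beta+7\sigma}$. Lemma~\ref{lem:proba} therefore gives
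\begin{equation}\label{inF}
\mathbb P(X_1,\dots,X_n\in\F)\lesssim\left\{\begin{array}{ll}N^{(-dm+\beta+3)n}&\mbox{for an independent tuple,}\\[1mm] N^{(-dm+\beta+12\sigma)n}&\mbox{for a strongly independent tuple.}\end{array}\right.
\end{equation}

\medskip
\noindent\textbf{Step 1} \emph{Short tuples are transverse, away from one subspace.} A \emph{chain} of length $b$ is a sequence of $b$ blocks, each consisting of between $1$ and $n_0$ elements of $\X$, with two properties:
\begin{itemize}
\item the concatenation of all the blocks is an independent tuple;
\item each block either is not transverse, or has a span which meets nontrivially the span of the preceding blocks.
\end{itemize}
Fix the sizes of the blocks, and choose the blocks one after the other. By Lemma~\ref{lem:density}(i) and (ii), the chains of length $b_0$ have density $\lesssim N^{(-\sigma d+2w_0)b_0}$. By \eqref{inF}, the expected number of such chains in $\F$ is
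$$
\lesssim N^{(-\sigma d+2w_0)b_0+(\beta+3)n_0b_0}\leq N^{-5dm+C}.
$$
So, outside a negligible event, every chain in $\F$ has length less than $b_0$.

Choose a chain in $\F$ of maximal length, possibly empty, and let $V$ be its span. Then $\dim V\leq w_0$. Set
$$
\F_V=\{X\in\F:\ \col X\subset V\},\qquad\F'=\F\setminus\F_V .
$$
We divide $\F'$ into \emph{classes}, two elements being in the same class when their matrices $M(X)$ are proportional. The elements of a class are poor and have the same column space. By \eqref{few}, each class has $O(N^\sigma)$ elements.

We claim that any $n\leq n_0$ elements $X_1,\dots,X_n$ of distinct classes form a transverse tuple whose span meets $V$ trivially. We argue by induction, the case $n=0$ being empty. By the induction hypothesis, the spaces $V,\col X_1,\dots,\col X_{n-1}$ are in direct sum, and $\rank M_i=m$ for $i<n$. By Lemma~\ref{lem:algebra}(iii), the chain together with $X_1,\dots,X_{n-1}$ is independent. Suppose that
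$$
M_n=B+\sum_{i<n}t_iM_i,
$$
where $B$ is a linear combination of the matrices $M(X)$ of the chain. Then $\col B\subset V$, and the same lemma gives
$$
m\geq\rank M_n=\rank B+m\,\#\{i:\ t_i\neq0\}.
$$
Either all $t_i$ vanish, so that $X_n\in\F_V$, or $B=0$ and $M_n$ is a multiple of one $M_i$. Both are excluded. Hence the chain together with $X_1,\dots,X_n$ is independent. If the claim failed for $(X_1,\dots,X_n)$, this tuple could be appended to the chain as a new block, contradicting maximality.

\medskip
\noindent\textbf{Step 2} \emph{The deleted set is small.} We show that $\#\F_V\lesssim N^\sigma$ outside a negligible event.

Assume first that $L\leq N^{mw_0+1}$, so that $|J|\leq\delta_1$. Take a maximal independent tuple $(X_1,\dots,X_n)$ in $\F_V$. The $M_i$ are symmetric with columns in $V$, so $n\leq w_0^2$. By \eqref{few}, there are $O(N^\sigma)$ elements $X$ such that $M(X)$ is a multiple of some $M_i$. As $H_0$ is regular, Lemma~\ref{lem:relations} shows that $\F_V$ has $O(N^\sigma)$ other elements.

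Assume now that $L>N^{mw_0+1}$. There are $O(N^{dw_0})$ subspaces spanned by at most $w_0$ integer vectors of length at most $N$. By \eqref{near}, each of them contains the columns of $O(N^{mw_0})$ elements of $\X$. The probability that $r$ of these elements receive the chosen colour is $\lesssim(N^{mw_0}/L)^r\leq N^{-r}$. Taking $r=dw_0+4dm$, we find that $\#\F_V<r$ outside a negligible event.

\medskip
\noindent\textbf{Step 3} \emph{Long tuples are strongly independent.} Let
$$
j=2\Big\lceil\frac{2dm}\sigma\Big\rceil,\qquad\mbox{so that}\qquad\frac{4dm}{\sigma}\leq j\leq\frac{5dm}\sigma .
$$
We claim that, outside a negligible event, any $n\leq j$ elements of distinct classes are strongly independent.

Consider a counterexample with $n$ minimal. There is $t\in\R^n$ with
\begin{equation}\label{relation}
\max|t_i|=1,\qquad\Big\|\sum t_iM_i\Big\|<N^{2-5\sigma}.
\end{equation}
More than $n_0$ of the coefficients satisfy $|t_i|\geq N^{-3\sigma}$. Otherwise, by Step~1 and Lemma~\ref{lem:algebra}(ii), the corresponding part of the sum would have norm at least $N^{2-2\sigma}$, while the rest is $O(N^{2-3\sigma})$.

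After reordering, the counterexample thus belongs to the deterministic set $\mathcal T_n\subset\X^n$ defined by the following conditions:
\begin{itemize}
\item $(X_1,\dots,X_{n_0})$ is transverse;
\item $(X_1,\dots,X_{n-1})$ is strongly independent;
\item \eqref{relation} holds for some $t$ with $|t_1|,\dots,|t_{n_0}|\geq N^{-3\sigma}$.
\end{itemize}

Let us bound the density of $\mathcal T_n$. We round $t$ to the grid $N^{-5\sigma}\Z^n$, which leaves $O(N^{5\sigma n})$ possibilities. After rounding, $\|\sum t_iM_i\|\lesssim N^{2-5\sigma}$, and $|t_i|\geq\frac12N^{-3\sigma}$ for $i\leq n_0$. Fix the rounded vector $t$ and the matrices $X_i$ with $i>n_0$. Let $Y$ and $Y'$ be two admissible values of $[X_1|\cdots|X_{n_0}]$, and put $D=\operatorname{diag}(t_1A,\dots,t_{n_0}A)$. Then
$$
\|YDY^T-Y'DY'^T\|\lesssim N^{2-5\sigma}.
$$
If $\Pi$ is the orthogonal projection with kernel $\col Y'$, it follows that $\|\Pi YDY^T\|\lesssim N^{2-5\sigma}$. By transversality, $DY^T$ has a right inverse of norm at most $2N^{4\sigma-1}$. Therefore
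$$
\|\Pi Y\|\lesssim N^{1-\sigma}.
$$
Keeping $Y'$ fixed, we see that all $n_0m$ columns of $Y$ lie within $O(N^{1-\sigma})$ of a fixed subspace of dimension $n_0m$. By \eqref{near}, and since $d\geq2n_0m$, the density of $\mathcal T_n$ is
$$
\lesssim N^{5\sigma n}N^{-\sigma(d-n_0m)n_0m}\leq N^{5\sigma n-\sigma n_0dm/2}.
$$

We now apply \eqref{inF} to $(X_1,\dots,X_{n-1})$. The expected number of elements of $\mathcal T_n\cap\F^n$ is
$$
\lesssim N^{dm+(\beta+17\sigma)j-\sigma n_0dm/2}\leq N^{dm\left(1+\frac{5(\beta+1)}\sigma-\frac{10(\beta+1)}\sigma\right)}\leq N^{-4dm},
$$
by the choice of $n_0$ in \eqref{constants}. Summing over $n_0<n\leq j$ proves the claim.

\medskip
\noindent\textbf{Step 4} \emph{A rough bound on the number of classes.} Let $\kappa$ be the number of classes. By \eqref{inF}, the expected number of strongly independent $j$-tuples in $\F$ is $\lesssim N^{(\beta+12\sigma)j}$. Since $\sigma j\geq4dm$, Markov's inequality shows that there are at most $N^{(\beta+13\sigma)j}$ of them outside a negligible event. By Step~3, there are at least $\binom{\kappa}{j}$. Hence
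\begin{equation}\label{classes}
\kappa\lesssim N^{\beta+13\sigma}.
\end{equation}

\medskip
\noindent\textbf{Step 5} \emph{The centred moment.} The events excluded so far involve only $H_0$ and the colouring. We fix these two objects outside those events, and average over $G$. Write
$$
Z=\sum_{X\in\F'}\psi\Big(\frac{\langle H,M(X)\rangle-E}\delta\Big)=\sum_{a=1}^\kappa Z_a,
$$
where $Z_a$ is the sum over the class $a$. Thus $Z_a$ is real and $|Z_a|\lesssim N^\sigma$.

Consider a term $Z_{a_1}\cdots Z_{a_j}$ of $Z^j$ in which some class appears exactly once, and let $X_i$ belong to the class $a_i$. By Fourier inversion,
$$
\Big|\mathbb E_G\prod_{i=1}^j\psi\Big(\frac{\langle H,M_i\rangle-E}{\delta}\Big)\Big|\leq\int_{\R^j}\Big|\mathbb E_G\,e\Big(N^{6\sigma-2}\Big\langle G,\sum_it_iM_i\Big\rangle\Big)\Big|\prod_{i=1}^j|\widehat\psi(t_i)|\,dt .
$$
In $\sum t_iM_i$, we collect the terms belonging to the same class. This gives a linear combination of at most $j$ matrices from distinct classes. The class which appears once has a coefficient of modulus at least $\frac12$, because of the support of $\widehat\psi$. By Step~3,
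$$
N^{6\sigma-2}\Big\|\sum_it_iM_i\Big\|\geq\tfrac12N^\sigma .
$$
As $G$ has a smooth and compactly supported density, the above expectation decays faster than any power of $N$. There are $O(N^{dmj})$ tuples $(X_1,\dots,X_j)$, so all these terms together contribute $O(1)$ to $\mathbb E_GZ^j$.

In the remaining terms, every class that appears does so at least twice. There are $O(\kappa^{j/2})$ such terms, each of size $O(N^{\sigma j})$. By \eqref{classes},
$$
\mathbb E_GZ^j\lesssim N^{(\beta/2+8\sigma)j}.
$$
Since $j$ is even and $\beta\geq100\sigma$, Markov's inequality gives
$$
\mathbb P_G\big(|Z|>N^{2\beta/3}\big)\lesssim N^{-(\beta/6-8\sigma)j}\leq N^{-\sigma j}\leq N^{-4dm}.
$$
Outside a negligible event, the chosen colour therefore contributes
$$
Z+O(\#\F_V)+O(1)=O(N^{2\beta/3})
$$
to $S_\delta(H,E)$. By Step~0, this proves Proposition~\ref{pr:key}, and with it Theorem~\ref{th:NT}. \qed

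\end{document}
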